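\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{letterthm}[1]%
  {\renewcommand\theinnerthm{\theequation#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\AbSch}{AbSch}
\DeclareMathOperator{\FGps}{Fgps}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Sym}{Sym}
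\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\nil}{nil}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\title{Abelian group schemes on $p$-polar rings without Dieudonn\'e theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer proved that, over a perfect field $k$ of characteristic $p$, the points of a $p$-adic affine commutative group scheme or of a formal group depend only on the $p$-polar algebra underlying a $k$-algebra. We give a proof that takes about a page and uses only the Chinese remainder theorem and the fact that these functors preserve finite products. It applies to every affine commutative group scheme over every field of characteristic $p$, and also to the free affine and formal group functors. We then show that the same construction yields Bauer's Witt vectors of $p$-polar algebras, and that his theorem extends to algebras without unit.
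\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and $k$ a field of characteristic $p$. Algebras are commutative, and they are unital unless we say otherwise. The following structure was introduced by Bauer \cite{Bau22a}.

\begin{defn}
A \emph{$p$-polar $k$-algebra} is a $k$-vector space $A$ equipped with a symmetric multilinear operation $\mu\colon A^p\to A$ for which
\[
\mu(\mu(x_1,\dots,x_p),x_{p+1},\dots,x_{2p-1}) \text{ is symmetric in } x_1,\dots,x_{2p-1}. \tag{ASSOC}
\]
\end{defn}

These form a category $\Pol_p(k)$, whose morphisms are the linear maps commuting with $\mu$. Retaining only the $p$-fold product of an algebra defines functors
\[
\pol\colon \Alg_k\to\Pol_p(k) \quad\text{and}\quad \pol\colon\alg_k\to\pol_p(k),
\]
where the lower-case names denote the subcategories of finite-dimensional objects. We will evaluate groups from three abelian categories on $p$-polar algebras:
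\begin{itemize}
\item $\AbSch_k$, the \emph{affine groups}, i.e.\ representable functors $\Alg_k\to\Ab$;
\item $\AbSch_k^p$, the \emph{$p$-adic} affine groups, i.e.\ those with $G\cong\lim_n G/p^n$;
\item $\FGps_k$, the \emph{formal groups}, i.e.\ functors $\alg_k\to\Ab$ whose underlying set-valued functors are filtered colimits of representable ones.
\end{itemize}

\stepcounter{equation}
\begin{letterthm}{A}\label{thm:affine}
For every $G\in\AbSch_k$ there is a functor $\tilde G$ making the triangle
\[
\begin{tikzcd}
\Alg_k \ar[r,"G"] \ar[dr,swap,"\pol"] & \Ab\\
& \Pol_p(k) \ar[u,swap,"\tilde G"]
\end{tikzcd}
\]
commute up to a natural isomorphism. Both $\tilde G$ and the isomorphism are natural in $G$.
\end{letterthm}

\begin{letterthm}{F}\label{thm:formal}
For every $G\in\FGps_k$ there are a functor $\tilde G\colon\pol_p(k)\to\Ab$ and a natural isomorphism $\tilde G\circ\pol\cong G$, both natural in $G$.
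\end{letterthm}

These are the main results of \cite{Bau22a} (Theorems 1.1A and 1.1F there), where $k$ is assumed to be perfect and, in the affine case, $G$ to be $p$-adic. Bauer deduces them from a statement about free groups. The free $p$-adic affine group on $R\in\Alg_k$ and the free formal group on $R\in\alg_k$, both written $\Fr(R)$, are defined by a natural isomorphism
\begin{equation}\label{eq:free}
\Hom(\Fr(R),G)\cong G(R)
\end{equation}
for $G$ in $\AbSch_k^p$ and $\FGps_k$, respectively. Their existence is well known (cf.\ \cite{Tak71,BC19}); a short construction is given in Remark~\ref{rem:free}. We obtain this statement \cite[Thms.~1.3A, 1.3F]{Bau22a} as well:

\begin{thm}\label{thm:free}
The functors $\Fr\colon\Alg_k^\op\to\AbSch_k^p$ and $\Fr\colon\alg_k^\op\to\FGps_k$ factor, up to natural isomorphism, through $\Pol_p(k)^\op$ and $\pol_p(k)^\op$, respectively.
\end{thm}

All three theorems are instances of one that does not mention group schemes.

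\begin{thm}\label{thm:general}
Let $\mathcal C$ be an abelian category and $T\colon\Alg_k\to\mathcal C$ a functor preserving finite products. Then there are a functor $\tilde T\colon\Pol_p(k)\to\mathcal C$ and a natural isomorphism $\tilde T\circ\pol\cong T$, both natural in $T$. The same holds with $\alg_k$ and $\pol_p(k)$ in place of $\Alg_k$ and $\Pol_p(k)$.
\end{thm}

\begin{proof}[Proofs of Theorems~\ref{thm:affine}, \ref{thm:formal} and \ref{thm:free}, given Theorem~\ref{thm:general}]
Representable functors preserve finite products, and so do their filtered colimits. Hence we may take $T=G$. By \eqref{eq:free} and the Yoneda lemma, $\Fr$ turns finite products of algebras into coproducts. Hence we may also take $T=\Fr$, with $\mathcal C=(\AbSch_k^p)^\op$ or $\mathcal C=\FGps_k^\op$.
\end{proof}

The idea behind Theorem~\ref{thm:general} is simple. The functor $\pol$ has a left adjoint $\hull$, and since $\zeta^p=\zeta$ for $\zeta\in\F_p$, multiplication by $\zeta$ is an endomorphism of every $p$-polar algebra. We show that $\hull(\pol R)$ is the product of $k$ and $p-1$ copies of $R$, which $\F_p^\times$ permutes simply transitively. Thus $T(R)$ can be cut out of $T(\hull(\pol R))$ as an eigenspace, and this eigenspace makes sense for any $p$-polar algebra in place of $\pol R$.

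The resulting extension depends on the choice of eigenvalues. The trivial choice is always available and proves the theorems above. For functors with values in $\Z_p$-modules one can also use the Teichm\"uller character. This gives two complements, neither of which is needed for the main theorems. The first recovers the Witt vectors of \cite[Thm.~1.4 and \S3]{Bau22a}.

\begin{thm}\label{thm:witt}
Let $k$ be perfect. The Witt vector functors $W_n$ ($n\le\infty$) and the co-Witt vector functors $CW^u$ and $CW$, with values in Dieudonn\'e modules, factor through $\Pol_p(k)$. The extensions can be chosen to send $A$ to the module of (co-)Witt vectors with components in $A$, with operations given by the usual polynomials.
\end{thm}

The second concerns nonunital algebras $N$, which cannot be recovered from $\pol N$. For these, $G(N)$ means the kernel of $G(k\oplus N)\to G(k)$, as usual.

\begin{thm}\label{thm:nonunital}
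Suppose that $G\in\AbSch_k^p$, or that $k$ is perfect and $G\in\FGps_k$. Then $\tilde G$ can be chosen, naturally in $G$, so that $\tilde G(\pol N)\cong G(N)$ naturally for all nonunital $k$-algebras $N$ (of finite dimension, if $G$ is formal).
\end{thm}

The proof in \cite{Bau22a} develops Witt and co-Witt vectors of $p$-polar rings and computes the Dieudonn\'e module of $\Fr(R)$. It then treats the multiplicative part by $p$-typical formal group laws, and the \'etale part by classifying finite reduced $p$-polar algebras. We neither use nor reprove these computations, and we do not consider the graded versions in \cite{Bau21,Bau22b}.

Several of our ingredients have appeared before. The hull is taken from Bauer's sequels \cite{Bau21,Bau22b}. The first of them also obtains graded Witt and co-Witt vectors as a homogeneous part of those of a hull, and this is the closest precedent we know for our construction. Envelopes of $n$-ary structures go back to Post \cite{Pos40}; see \cite{Sit98} for algebras. A remark in \cite[\S2]{Bau22a} recovers a unital algebra from its polarization up to non-canonical isomorphism, and Lemma~\ref{lem:hull} can be read as a functorial form of it. Decomposing under the Teichm\"uller action of $\F_p^\times$ is a device familiar from Tate and Oort \cite{TO70}.

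\subsection*{Overview}
Section~\ref{sec:hull} computes the hull of a unital algebra, and Section~\ref{sec:proof} derives Theorem~\ref{thm:general}, completing the proof of the main theorems. The complements, Theorems~\ref{thm:witt} and \ref{thm:nonunital}, are proved in Sections~\ref{sec:witt} and \ref{sec:nonunital}.

\section{\texorpdfstring{Hulls of $p$-polar algebras}{Hulls of p-polar algebras}}\label{sec:hull}

\begin{defn}
The \emph{hull} of a $p$-polar $k$-algebra $A$ is the $k$-algebra
\[
\hull(A)=\Sym_k(A)\big/\bigl([x_1]\cdots[x_p]-[\mu(x_1,\dots,x_p)] \bigm| x_1,\dots,x_p\in A\bigr),
\]
where $[x]$ is the generator corresponding to $x\in A$.
\end{defn}

This is a functor of $A$, and it has the following properties.
\begin{itemize}
\item The relations shorten any product of $p$ or more generators, so $\hull(A)$ is spanned by products of at most $p-1$ generators. In particular, it is finite-dimensional if $A$ is.
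\item There is an augmentation $\epsilon\colon\hull(A)\to k$ with $\epsilon[x]=0$.
\item For $\zeta\in\F_p$ there is a natural algebra endomorphism $\sigma_\zeta$ of $\hull(A)$ with $\sigma_\zeta[x]=\zeta[x]$, because $\zeta^p=\zeta$. We have $\epsilon\sigma_\zeta=\epsilon$, and $\sigma_0$ is $\epsilon$ followed by the unit map.
\item For $R\in\Alg_k$ and $\eta\in\F_p^\times$ there is, for the same reason, a natural algebra map $\pi_\eta\colon\hull(\pol R)\to R$ with $\pi_\eta[x]=\eta x$. We have $\pi_\eta\sigma_\zeta=\pi_{\eta\zeta}$ for $\zeta\ne0$.
\end{itemize}

\begin{lemma}\label{lem:hull}
For every $R\in\Alg_k$, the map
\[
(\epsilon,(\pi_\eta)_\eta)\colon\hull(\pol R)\longrightarrow k\times\prod_{\eta\in\F_p^\times}R
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Put $H=\hull(\pol R)$ and $u=[1]$. Among the defining relations of $H$ are
\[
[x][y]u^{p-2}=[xy],\qquad [x]u^{p-1}=[x],\qquad u^p=u.
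\]
Since $t^p-t=\prod_{\eta\in\F_p}(t-\eta)$, the third relation and the Chinese remainder theorem give
\[
H\cong\prod_{\eta\in\F_p}H/(u-\eta).
\]
By the second relation, all generators vanish in $H/(u)$, so $\epsilon$ identifies this factor with $k$. For $\eta\neq0$, the first relation reads $[xy]=\eta^{-1}[x][y]$ in $H/(u-\eta)$. Therefore $x\mapsto\eta^{-1}[x]$ is a unital algebra map $R\to H/(u-\eta)$. It is inverse to the map induced by $\pi_\eta$, as one sees on generators.
\end{proof}

\section{Eigenspaces and proof of the main theorems}\label{sec:proof}

Let $T$ be a functor from $\Alg_k$ or $\alg_k$ to an abelian category $\mathcal C$.

\begin{defn}
A \emph{character} of $T$ is a multiplicative map $\chi\colon\F_p\to\End(T)$ with $\chi(0)=0$ and $\chi(1)=\id$. If $B$ is an algebra with endomorphisms $\sigma_\zeta$ indexed by $\zeta\in\F_p$, we write
\[
T(B)^\chi=\bigcap_{\zeta\in\F_p}\ker\bigl(T(\sigma_\zeta)-\chi(\zeta)\colon T(B)\to T(B)\bigr).
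\]
We define a functor $T_\chi$ on $\Pol_p(k)$, respectively $\pol_p(k)$, by
\[
T_\chi(A)=T(\hull A)^\chi.
\]
\end{defn}

Every $T$ has the \emph{trivial character} $\chi_0$, with $\chi_0(\zeta)=\id$ for all $\zeta\ne0$.

\begin{prop}\label{prop:main}
If $T$ preserves finite products, then for any character $\chi$ and any algebra $R$ in the domain of $T$, the map $T(\pi_1)\colon T_\chi(\pol R)\to T(R)$ is an isomorphism.
\end{prop}

\begin{proof}
The functors $\Hom_{\mathcal C}(X,-)$ preserve products and kernels and jointly detect isomorphisms, so we may assume that $\mathcal C=\Ab$. By Lemma~\ref{lem:hull}, an element $g\in T(\hull(\pol R))$ is the same as an arbitrary family
\[
g_0=T(\epsilon)g\in T(k),\qquad g_\eta=T(\pi_\eta)g\in T(R)\quad(\eta\in\F_p^\times).
\]
The condition $T(\sigma_0)g=0$ says that $g_0=0$, since $\sigma_0$ factors through $\epsilon$ and $\epsilon\sigma_0=\epsilon$. Given this, the condition $T(\sigma_\zeta)g=\chi(\zeta)g$ for $\zeta\ne0$ says that $g_{\eta\zeta}=\chi(\zeta)g_\eta$ for all $\eta\in\F_p^\times$. For each value of $g_1$ these equations have exactly one solution, namely $g_\eta=\chi(\eta)g_1$.
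\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\tilde T=T_{\chi_0}$ and the isomorphism $T(\pi_1)$ of Proposition~\ref{prop:main}. The latter is natural in $R$ because $\pi_1$ is. Both are natural in $T$ because every natural transformation commutes with $\chi_0$.
\end{proof}

\section{\texorpdfstring{Witt vectors of $p$-polar algebras}{Witt vectors of p-polar algebras}}\label{sec:witt}

Let $\omega\colon\F_p\to\Z_p$ be the Teichm\"uller map. It is a character of every functor with values in $\Z_p$-modules. For the additive group, the corresponding eigenspace is
\[
B^\omega=\{b\in B\mid\sigma_\zeta b=\zeta b\text{ for all }\zeta\in\F_p\}.
\]
The injectivity in the next lemma is due to Bauer \cite[\S2]{Bau22b}, and we include his argument in condensed form. It is the only place where (ASSOC) is used.

\begin{lemma}\label{lem:degreeone}
For $A\in\Pol_p(k)$, the map $x\mapsto[x]$ is a bijection $A\to\hull(A)^\omega$.
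\end{lemma}

\begin{proof}
Let $[A]^m$ be the span of the products of $m$ generators. Then $\hull(A)=\sum_{m=0}^{p-1}[A]^m$, and $\sigma_\zeta$ acts on $[A]^m$ by $\zeta^m$ (with $0^0=1$). These $p$ functions of $\zeta\in\F_p$ are distinct. Hence the sum is direct and $\hull(A)^\omega=[A]$.

For injectivity, consider the left-nested product
\[
\mu(\cdots\mu(\mu(x_1,\dots,x_p),x_{p+1},\dots,x_{2p-1})\cdots)
\]
of $1+r(p-1)$ elements, $r\ge0$. Two adjacent variables belong to the same $\mu$ or to two successive ones, so this product is symmetric by (ASSOC). It therefore defines a linear map $\Sym_k(A)\to A$, which we take to be zero in all other degrees. This map is the identity on $A$ and kills every element $([x_1]\cdots[x_p]-[\mu(x_1,\dots,x_p)])[y_1]\cdots[y_s]$. So it descends to a left inverse of $A\to\hull(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
Let $T$ be one of the functors in question; see \cite[Ch.~II]{Fon77} for their definitions. It preserves finite products, and $\omega(\zeta)$ commutes with $F$, $V$ and $W(k)$. By Proposition~\ref{prop:main}, $T_\omega$ extends $T$ as a functor to Dieudonn\'e modules.

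The Teichm\"uller representative of $\lambda\in k$ multiplies the $i$th component of a (co-)Witt vector by $\lambda^{p^i}$. Thus $\omega(\zeta)$ multiplies every component by $\zeta$, while $T(\sigma_\zeta)$ applies $\sigma_\zeta$ to every component. By Lemma~\ref{lem:degreeone}, $T_\omega(A)$ is the submodule of $T(\hull A)$ consisting of the vectors whose components all lie in $A$.

The monomials in the universal polynomials for the module operations have length congruent to $1$ modulo $p-1$, so on such vectors they are evaluated by iterating $\mu$. Likewise, the nilpotence condition on $(\dots,a_{-1},a_0)\in CW(\hull A)$ says that, for some $r$ and $s$, all $p^s$-fold products of the $a_{-i}$ with $i\geq r$ vanish in $A$. These are the definitions of \cite[\S3]{Bau22a}.
\end{proof}

\begin{example}
The choice of character matters away from the image of $\pol$. For the additive group, $\omega$ gives the extension $A\mapsto A$, whereas $\chi_0$ gives $A\mapsto[A]^{p-1}$, which is $\Sym^{p-1}(A)$ when $\mu=0$.
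\end{example}

\section{Cartier duality and nonunital algebras}\label{sec:nonunital}

We recall Cartier duality \cite[Ch.~II]{Dem72}, \cite[Ch.~I]{Fon77}. It is an anti-equivalence $G\mapsto G^*$ between affine and formal groups, with natural isomorphisms
\begin{equation}\label{eq:cartier}
G(B)\cong\Hom\bigl(G^*,(-\otimes_kB)^\times\bigr).
\end{equation}
Here $\Hom$ denotes homomorphisms of group-valued functors, on $\alg_k$ if $G$ is affine and on $\Alg_k$ if $G$ is formal. An affine group is $p$-adic if and only if its dual is a \emph{formal $p$-group}, i.e.\ has $p$-power torsion values.

Write $\mu_{p^\infty}(B)=1+\nil(B)$ for the $p$-power torsion subgroup of $B^\times$. If $G$ is a $p$-adic affine group or a formal $p$-group, then $G^*$ or $G$ has $p$-power torsion values, so \eqref{eq:cartier} becomes
\begin{equation}\label{eq:cartierp}
G(B)\cong\Hom\bigl(G^*,\mu_{p^\infty}(-\otimes_kB)\bigr).
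\end{equation}
This makes $G(B)$ a $\Z_p$-module, naturally in $G$ and $B$.

\begin{remark}\label{rem:free}
These formulas also produce the free groups. For $R\in\alg_k$, the functor $(-\otimes_kR)^\times$ is an affine group, and by \eqref{eq:cartier} its dual satisfies \eqref{eq:free} for all formal groups $G$. For $R\in\Alg_k$, the functor $\mu_{p^\infty}(-\otimes_kR)$ on $\alg_k$ preserves finite limits and is therefore a formal $p$-group. By \eqref{eq:cartierp}, its dual satisfies \eqref{eq:free} for all $p$-adic affine groups $G$.
\end{remark}

\begin{lemma}\label{lem:artinhasse}
Let $G$ be a $p$-adic affine group or a formal $p$-group. Let $B$ and $B'$ be algebras in its domain, each with endomorphisms $\sigma_\zeta$ for $\zeta\in\F_p$, and let $f\colon B\to B'$ be an algebra map commuting with these. If $f$ induces a bijection $B^\omega\to B'^\omega$, then it induces a bijection $G(B)^\omega\to G(B')^\omega$.
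\end{lemma}

\begin{proof}
We first prove the assertion for the functor $\mu_{p^\infty}$ on arbitrary algebras. The Artin--Hasse series $E(t)=\exp\bigl(\sum_{i\ge0}t^{p^i}/p^i\bigr)$ lies in $1+t+t^2\Z_{(p)}[[t]]$, cf.\ \cite[Ch.~III]{Dem72}. It thus defines a natural bijection $\nil(B)\to\mu_{p^\infty}(B)$. Since $\omega(\zeta)^p=\omega(\zeta)$, taking logarithms shows that $E(\omega(\zeta)t)=E(t)^{\omega(\zeta)}$ in $\Z_p[[t]]$. Hence $E$ restricts to a natural bijection
\[
\nil(B)\cap B^\omega\longrightarrow\mu_{p^\infty}(B)^\omega.
\]
Now $B^\omega$ is closed under $p$th powers, so the bijection $B^\omega\to B'^\omega$ preserves and reflects nilpotence. This proves the assertion for $\mu_{p^\infty}$.

For any algebra $S$, with $\sigma_\zeta$ acting on the second factor, we have $(S\otimes_kB)^\omega=S\otimes_kB^\omega$. So the case just proved applies to $\id_S\otimes f$. The lemma follows because $G(B)^\omega\cong\Hom(G^*,\mu_{p^\infty}(-\otimes_kB)^\omega)$ by \eqref{eq:cartierp}.
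\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunital}]
Let $\pi\colon\hull(\pol N)\to k\oplus N$ be the algebra map with $\pi[x]=x$. For each character $\chi$, it induces a natural map $G_\chi(\pol N)\to G(N)$. We show that this map is bijective for a suitable $\chi$.

Suppose first that $G$ is a $p$-adic affine group or a formal $p$-group, and take $\chi=\omega$. Let $B'=k\oplus\prod_{\eta\in\F_p^\times}N$, with endomorphisms
\[
\sigma_\zeta(c,(y_\eta)_\eta)=(c,(y_{\eta\zeta})_\eta),\qquad\text{where } y_0=0.
\]
Then $B'^\omega=\{(0,(\eta x)_\eta)\mid x\in N\}$. By Lemma~\ref{lem:degreeone}, the algebra map $\hull(\pol N)\to B'$ sending $[x]$ to $(0,(\eta x)_\eta)$ satisfies the hypothesis of Lemma~\ref{lem:artinhasse}. Hence $G_\omega(\pol N)\cong G(B')^\omega$. Since $B'$ is the fiber product of $p-1$ copies of $k\oplus N$ over $k$, and $G$ preserves finite limits, we have $G(B')\cong G(k)\times\prod_\eta G(N)$. As in the proof of Proposition~\ref{prop:main}, $G(B')^\omega$ consists of the families with $g_0=0$ and $g_\eta=\omega(\eta)g_1$. So it projects isomorphically onto the factor $G(N)$ with $\eta=1$, and the composite isomorphism is the map induced by $\pi$.

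Next suppose that $G$ is an \'etale formal group, and take $\chi=\chi_0$. Such a $G$ turns surjections with nilpotent kernel into isomorphisms. Put $\bar N=N/\nil(N)$. Both $k\oplus N\to k\oplus\bar N$ and $\hull(\pol N)\to\hull(\pol\bar N)$ are such surjections; the kernel of the second is generated by the $[x]$ with $x\in\nil(N)$, and $[x]^{p^n}=[x^{p^n}]$. We may therefore replace $N$ by $\bar N$. This is a finite product of fields, hence unital, and Proposition~\ref{prop:main} applies.

Finally, over a perfect field every formal group is naturally a product $G^c\times G^e$ of a connected and an \'etale one \cite[\S I.7]{Fon77}. Under \eqref{eq:cartier}, a point of $G^c(B)$ takes values in $1+(-\otimes_k\nil(B))$, which is killed by a power of $p$. So $G^c$ is a formal $p$-group, and we use $\omega$ on $G^c$ and $\chi_0$ on $G^e$. In each case the character commutes with all homomorphisms of groups, which gives naturality in $G$.
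\end{proof}

\end{document}
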